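# A direct proof of the generator theorem for ideals of ultragraph Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duyen, Gonçalves and Nam described generators for an arbitrary ideal of an ultragraph Leavitt path algebra. We prove their theorem directly from the defining relations, using a telescoping identity and a two-line lemma. The proof gives simpler generators and works for ultragraphs of any cardinality over any commutative unital ring. In an independent section we give a short proof of their Effros–Hahn theorem and correct an intermediate statement about Chen modules.

## 1. Introduction

An *ultragraph* $\mathcal G$ consists of a set $G^0$ of vertices and a set $\mathcal G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subseteq G^0$. Let $\mathcal G^0$ be the family of sets generated by the singletons and the ranges under finite unions, finite intersections and relative complements.

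For a commutative unital ring $K$, the algebra $L=L_K(\mathcal G)$ has generators $p_A$ ($A\in\mathcal G^0$) and $s_e,s_e^*$ ($e\in\mathcal G^1$). Writing $p_v=p_{\{v\}}$, the relations are:

- **(R1)** $p_\emptyset=0$, $\;p_Ap_B=p_{A\cap B}$, $\;p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
- **(R2)** $p_{s(e)}s_e=s_e=s_ep_{r(e)}$ and $p_{r(e)}s_e^*=s_e^*=s_e^*p_{s(e)}$;
- **(R3)** $s_e^*s_f=\delta_{e,f}\,p_{r(e)}$;
- **(R4)** $p_v=\sum_{s(e)=v}s_es_e^*$ whenever $0<|s^{-1}(v)|<\infty$.

A *path* is a possibly empty word $\alpha=e_1\cdots e_n$ with $s(e_{i+1})\in r(e_i)$. Its length is $|\alpha|=n$, and for $n\ge1$ we put $r(\alpha)=r(e_n)$. A nonempty path is *closed at $v$* if $s(e_1)=v\in r(e_n)$. Such a path is a *cycle* if the sources of its edges are distinct. It is a *return path* (or closed simple path) if $s(e_i)\ne v$ for all $i>1$.

The following is [DGN, Theorem 2.4], the main theorem on which that paper is built. Numbering refers to the arXiv version of September 2021.

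**Theorem 1 (Duyen–Gonçalves–Nam).** *Let $K$ be a field. Every ideal of $L_K(\mathcal G)$ is generated by elements of the form*
$$\Big(p_A+\sum_{i=2}^m k_is_c^{r_i}\Big)\Big(p_A-\sum_{e\in S}s_es_e^*\Big).$$
*Here $A\in\mathcal G^0$, $k_i\in K$, the $r_i$ are positive integers, and $S$ is a finite set of edges with a common source $v\in A$. If some $k_i\neq0$, then $c$ is the unique cycle based at $v$, and $A\subseteq r(c)$.*

We prove a sharper statement. Call the following elements *basic*:

- **(a)** $k\,p_A$, with $k\in K$ and $A\in\mathcal G^0$;
- **(b)** $k\,(p_v-\sum_{e\in S}s_es_e^*)$, with $k\in K$ and $S\subseteq s^{-1}(v)$ finite;
- **(c)** $f(s_c)\,p_v$, where $f\in K[t]$ and $c$ is the only return path at $v$.

**Theorem 2.** *For any ultragraph $\mathcal G$ and any commutative unital ring $K$, every ideal of $L_K(\mathcal G)$ is generated by the basic elements it contains.*

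### Previous work

For graphs, Theorem 1 is due to Abrams, Bell, Colak and Rangaswamy [ABCR], following Colak [C]. Rangaswamy [R] combined it with the theory of quotient graphs to obtain generators of three separate kinds, as in (a)–(c). Rigby and van den Hove [RH] treat ideals of graph algebras over commutative rings by groupoid methods.

For ultragraphs, the only proof of Theorem 1 that I know of is the original one, which adapts [ABCR]. It takes several pages and uses two minimal-counterexample arguments. Each minimizes first a number of terms and then a tuple of path lengths, and each splits into further cases.

Two related approaches need additional structure theory.

- Pourabbas, Imanfar and Larki [PIL] study non-graded ideals using quotient ultragraphs, approximation by finite graphs, and results on graph algebras.
- The reduction theorems of Gonçalves–Royer [GR] and, for labelled spaces, Gonçalves–Nam–Nam [GNN] produce one special element in a nonzero ideal. To obtain generators from them, one must also identify suitable quotient algebras and apply a reduction theorem there.

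### What is new

The main contribution is the proof in Section 2. It cites no result and uses no minimal counterexample, grading, quotient algebra or representation. It does not use (R4).

The earlier proof carries the two factors in Theorem 1 together through its case analysis. Identity (3) below separates them at the outset, and a single lemma then handles both parts. The extension to uncountable ultragraphs and to coefficient rings needs no extra argument.

Two ingredients are familiar. The idempotent $q$ below occurs in finite-graph approximations, for example in [PIL]. The use of two return paths to isolate a vertex is standard, and appears in [C] and, with cycles, in [DGN].

Section 3 treats the other headline result of [DGN], on primitive ideals. It is not needed for Theorems 1 and 2.

## 2. Proof of the generator theorem

### Multiplication rules

Adjoin an identity $1$ to $L$. The $p_A$ are local units for $L$, so ideals of $L$ are $K$-submodules and remain ideals in the larger algebra.

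For $\alpha=e_1\cdots e_n$, put $s_\alpha=s_{e_1}\cdots s_{e_n}$ and $s_\alpha^*=s_{e_n}^*\cdots s_{e_1}^*$. Both are $1$ for the empty word, and both vanish if $\alpha$ is not a path.

By (R1) and (R2),
$$p_As_e=\mathbf 1_A(s(e))\,s_e,\qquad s_e^*p_A=\mathbf 1_A(s(e))\,s_e^*. \tag{1}$$
Together with (R3), this gives $s_\alpha^*s_\alpha=p_{r(\alpha)}$ for a nonempty path $\alpha$. For distinct paths $\alpha,\beta$ it gives
$$s_\alpha^*s_\beta=\begin{cases}s_\gamma&\text{if }\beta=\alpha\gamma,\\ s_\gamma^*&\text{if }\alpha=\beta\gamma,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
Thus $L$ is spanned by the *monomials* $s_\alpha p_As_\beta^*$.

**Lemma 3.** *Let $u$ be an element and $E$ a set of edges such that $us_e=0=s_e^*u$ for all $e\in E$. Let $y=\sum_\alpha s_\alpha z_\alpha$ be a finite sum over distinct paths with edges in $E$, where $z_\alpha=uz_\alpha=s_\alpha^*s_\alpha z_\alpha$. Then $z_\alpha=us_\alpha^*y$ for each $\alpha$.*

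*Proof.* For $\beta\ne\alpha$, (2) gives $us_\alpha^*s_\beta z_\beta=(us_\alpha^*s_\beta u)z_\beta=0$. The remaining term is $us_\alpha^*s_\alpha z_\alpha=z_\alpha$. ∎

### Proof of Theorem 2

Let $I$ be an ideal, and let $J$ be the ideal generated by the basic elements of $I$. Given $x\in I$, we show that $x\in J$.

**Step 1: decompose $x$.** Write $x$ as a linear combination of monomials $s_\alpha p_As_\beta^*$. Let $F$ be the finite set of edges that occur, and let $n$ be an upper bound for the lengths $|\beta|$. Put
$$q=1-\sum_{e\in F}s_es_e^*.$$
Then $q$ is an idempotent that commutes with every $p_A$, and $qs_e=0=s_e^*q$ for $e\in F$.

Let $\mu$ range over the paths with edges in $F$. The sum $\sum_{|\mu|\le n}s_\mu qs_\mu^*$ telescopes to $1-\sum_{|\mu|=n+1}s_\mu s_\mu^*$. Hence
$$x=\sum_{|\mu|\le n}(xs_\mu q)\,s_\mu^*\;+\;\sum_{|\mu|=n}\;\sum_{e\in F}(xs_\mu p_{s(e)})\,s_es_e^*s_\mu^*.\tag{3}$$
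The elements in parentheses lie in $I$. It suffices to show that they lie in $J$.

By (1) and (2), each $xs_\mu$ is a combination of monomials $s_\alpha p_As_\beta^*$ with edges in $F$. If $|\mu|=n$, all these $\beta$ are empty.

**Step 2: $xs_\mu q\in J$.** Right multiplication by $q$ kills the monomials with $\beta$ nonempty. So
$$xs_\mu q=\sum_\alpha s_\alpha d_\alpha q,$$
where the $\alpha$ are distinct paths with edges in $F$, and each $d_\alpha$ is a linear combination of the $p_A$. Replacing $d_\alpha$ by $s_\alpha^*s_\alpha d_\alpha$ does not change the sum. Lemma 3, with $u=q$ and $E=F$, now gives $d_\alpha q\in I$.

By (R1), we can write $d_\alpha=\sum_jk_jp_{B_j}$ with pairwise disjoint sets $B_j\in\mathcal G^0$, each a singleton or disjoint from the finite set $s(F)$. Then
$$k_jp_{B_j}q=p_{B_j}d_\alpha q\in I.$$
By (1), this element is basic of type (a) or (b). Hence $d_\alpha q\in J$ for every $\alpha$, and $xs_\mu q\in J$.

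**Step 3: $xs_\mu p_v\in J$ for $|\mu|=n$ and every vertex $v$.** This element is a combination of terms $s_\lambda p_v$, where the path $\lambda$ is empty or satisfies $v\in r(\lambda)$. Write $\lambda=\alpha\gamma$ by cutting just before the first edge with source $v$; if there is no such edge, take $\gamma$ empty. Collecting terms gives
$$xs_\mu p_v=\sum_\alpha s_\alpha z_\alpha .$$
Here no edge of $\alpha$ has source $v$, and $s_\alpha^*s_\alpha p_v=p_v$. Each $z_\alpha$ has the form
$$z=\sum_\gamma k_\gamma s_\gamma p_v,\qquad\text{with the $\gamma$ distinct, each empty or closed at $v$.}$$
In particular $z=p_vz$. Lemma 3, with $u=p_v$ and $E=\{e:s(e)\ne v\}$, gives $z\in I$. It remains to show that $z\in J$.

Cutting before every edge with source $v$ writes each $\gamma$ uniquely as a word whose *letters* are return paths at $v$. If there is at most one return path at $v$, then $z$ is basic of type (a) or (c), and we are done.

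Otherwise, choose distinct letters $c,d$. Let $m$ bound the number of letters in each $\gamma$, and put $\tau=c^md$. None of the words $\gamma\tau$ is a prefix of another. This is clear when they have equally many letters. If $\gamma$ has fewer letters than $\delta$, the final $d$ of $\gamma\tau$ is in a position where $\delta\tau$ has a $c$.

By (2), $p_vs_{\gamma\tau}^*s_{\delta\tau}p_v$ vanishes unless one of the two paths equals the other followed by a path that is empty or starts at $v$. That would make one word a prefix of the other, forcing $\gamma=\delta$. Therefore
$$k_\gamma p_v=p_vs_{\gamma\tau}^*\,z\,s_\tau p_v\in I.$$
These elements are basic, so $z=\sum_\gamma s_\gamma(k_\gamma p_v)\in J$. ∎

### Proof of Theorem 1

Let $K$ be a field. After scaling, nonzero basic elements of types (a) and (b) have the required form, with all $k_i=0$.

For type (c), write $f=kt^jg$ with $k\ne0$ and $g=1+\sum_{i\geq1}g_it^i$. Since $(s_c^*)^jf(s_c)p_v=k\,g(s_c)p_v$, the element $f(s_c)p_v$ generates the same ideal as
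$$g(s_c)p_v=\Big(p_v+\sum_{i\ge1}g_is_c^i\Big)p_v .$$
This is the required form with $A=\{v\}\subseteq r(c)$ and $S=\emptyset$.

Finally, $c=e_1\cdots e_l$ is a cycle. If $s(e_i)=s(e_j)$ with $i<j$, deleting $e_i\cdots e_{j-1}$ would give a second return path at $v$. Every cycle based at $v$ is a return path, so $c$ is the unique such cycle. ∎

## 3. Primitive ideals

Exel's Effros–Hahn conjecture says that every primitive ideal of a Steinberg algebra is the annihilator of a module induced from a simple module of an isotropy group. Steinberg [S3] proved this without simplicity of the inducing module. He obtained simplicity when every nonzero module over each isotropy group algebra has a maximal submodule, a hypothesis that fails for $K[t,t^{-1}]$.

For ultragraphs, [DGN, Theorem 6.7] deduces the conjecture from [DGN, Theorem 5.4]. The latter asserts that every primitive ideal is the annihilator of a Chen module attached to a sink, an infinite emitter, an infinite path or a cycle. As stated in the arXiv version, that assertion is false.

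**Example.** Take vertices $v,w_1,w_2,\dots$ and one edge $e$, with $s(e)=v$ and $r(e)=\{w_1,w_2,\dots\}$. Then $\mathcal G^0$ consists of the finite and the cofinite sets. Let $\varepsilon(A)$ be $0$ for finite $A$ and $1$ for cofinite $A$. The assignments
$$s_e\mapsto E_{12},\qquad s_e^*\mapsto E_{21},\qquad p_A\mapsto \mathbf 1_A(v)E_{11}+\varepsilon(A)E_{22}$$
respect (R1)–(R4) and define a surjection $L\to M_2(K)$. For a field $K$, its kernel is primitive and contains every $p_{w_i}$. The only Chen modules are those of the sinks $w_i$, and $p_{w_i}$ acts nontrivially on the module of $w_i$. So the kernel is not the annihilator of a Chen module.

The Effros–Hahn conclusion is nevertheless true, and it can be proved without classifying any ideals.

### Setting

Let $X$ be a Hausdorff space with a basis of compact open sets. Let $\sigma$ be a local homeomorphism from an open subset of $X$ to $X$. Its Deaconu–Renault groupoid is
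$$\Gamma=\{(x,m-n,y):m,n\ge0,\ \sigma^mx=\sigma^ny\},$$
with range $\mathbf r(x,k,y)=x$ and source $\mathbf s(x,k,y)=y$. Basic open sets are obtained by fixing $m,n$ and restricting $x$ and $y$ to open sets. This is a Hausdorff ample groupoid with clopen unit space $X$.

For a field $K$, the Steinberg algebra $\mathcal A=A_K(\Gamma)$ consists of the compactly supported locally constant functions $\Gamma\to K$, under convolution. For $u\in X$, let $\Gamma_u$ be the isotropy group. For a $K\Gamma_u$-module $N$, put
$$\operatorname{Ind}_uN=K[\mathbf s^{-1}(u)]\otimes_{K\Gamma_u}N,$$
where $\mathcal A$ acts by left convolution.

We use two published facts, both also used in [DGN]:

- $L_K(\mathcal G)\cong A_K(\Gamma)$, where $\sigma$ is the shift on the tight spectrum of $\mathcal G$ [CGW, Theorem 5.5].
- If $N$ is simple, then $\operatorname{Ind}_uN$ is simple [S1, Proposition 7.19].

**Theorem 4.** *For every such pair $(X,\sigma)$, each primitive ideal of $A_K(\Gamma)$ equals $\operatorname{Ann}(\operatorname{Ind}_uN)$ for some $u\in X$ and some simple $K\Gamma_u$-module $N$. In particular, Exel's Effros–Hahn conjecture holds for ultragraph Leavitt path algebras.*

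The roles of dense orbits and isolated points below come from Steinberg [S2], and the shrinking argument in Case 2 is the usual one from [BCFS]. The observation added here is that, for a single local homeomorphism, these cases exhaust the possibilities. For the $C^*$-algebraic counterpart, compare [SW].

*Proof.* Let $P=\operatorname{Ann}M$ with $M$ simple. Below, $U$ and $V$ denote compact open subsets of $X$.

**Reduction.** Let $Y$ be the complement of the union of all $U$ with $1_U\in P$. It is closed. It is also invariant, because $1_{\mathbf r(B)}=1_B1_U1_{B^{-1}}$ for each compact open bisection $B$ with $\mathbf s(B)\subseteq U$. By compactness, $1_U\in P$ if and only if $U\cap Y=\emptyset$.

Restriction gives a surjective homomorphism $\mathcal A\to A_K(\Gamma|_Y)$. If $a$ is in its kernel, then $U=\mathbf s(\operatorname{supp}a)$ misses $Y$, so $a=a1_U\in P$. Moreover, $\Gamma|_Y$ is the groupoid of $(Y,\sigma|_Y)$, and induction at a point of $Y$ factors through restriction. Replacing $X$ by $Y$, we may assume that
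$$1_U\notin P\quad\text{whenever }U\ne\emptyset.\tag{4}$$

**There is a dense orbit.** Fix $0\ne\xi\in M$. Since $M=\mathcal AM$, we have $\xi=1_U\xi$ for some $U$. By compactness of $U$, there is a point $u$ such that $1_V\xi\ne0$ for all $V\ni u$. Let $\mathcal O$ be its orbit, and let $Q$ be the ideal of functions vanishing on $\Gamma|_{\mathcal O}$.

For $a\in Q$, the compact set $\mathbf r(\operatorname{supp}a)$ misses $u$, so $1_Va=0$ for all small $V\ni u$. Thus $\xi\notin QM$, and simplicity gives $QM=0$. Hence $Q\subseteq P$. By (4), $\mathcal O$ meets every nonempty $U$.

**Case 1: $X$ has an isolated point $w$.** Put $p=1_{\{w\}}$. Then $\mathcal Ap=K[\mathbf s^{-1}(w)]$ and $p\mathcal Ap=K\Gamma_w$. The $K\Gamma_w$-module $pM$ is nonzero by (4). It is simple, because $p\mathcal Ap\eta=p\mathcal A\eta=pM$ for $0\ne\eta\in pM$. Multiplication
$$\operatorname{Ind}_w(pM)=\mathcal Ap\otimes_{p\mathcal Ap}pM\longrightarrow M$$
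is a nonzero homomorphism between simple modules, hence an isomorphism.

**Case 2: $X$ has no isolated point.** We claim that every nonempty open subset of $\Gamma\setminus X$ contains some $g$ with $\mathbf r(g)\ne\mathbf s(g)$.

Otherwise $\sigma^m=\sigma^n$ on a nonempty open set, for some $m>n$. The image $W$ of that set under $\sigma^n$ is open and consists of periodic points. All periodic points of $\mathcal O$ lie on one finite $\sigma$-cycle, so $W\cap\mathcal O$ is finite. It is also dense in $W$. Thus $W$ is finite and its points are isolated, a contradiction.

It follows that every nonzero ideal contains some $1_U$ with $U\neq\emptyset$. To see this, take $a\ne0$ in the ideal. After multiplying by the indicator of a suitable bisection, we may assume that $a$ equals a constant $k\ne0$ on some nonempty $U$. Cover $\operatorname{supp}a\setminus X$ by finitely many compact open bisections $B\subseteq\Gamma\setminus X$.

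If $UBU\ne\emptyset$, choose $g\in UBU$ with $\mathbf r(g)\ne\mathbf s(g)$. Shrinking $U$ around $\mathbf s(g)$ makes $UBU$ empty. After doing this for each $B$, we obtain $1_Ua1_U=k1_U$, as required.

Now (4) gives $P=0$. The module $\operatorname{Ind}_uK$, induced from the trivial module, has basis $\mathcal O$, and $1_U$ fixes the basis vectors in $U\cap\mathcal O$. By density, its annihilator contains no $1_U$ with $U\ne\emptyset$. So that annihilator is also zero, and $P=\operatorname{Ann}(\operatorname{Ind}_uK)$. ∎
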